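\documentclass[reqno,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\def\Rop{\mathcal R}\def\Hop{\mathcal H}\def\Jop{\mathcal J}
\def\Eq{\mathcal E}\def\Ext{\widehat{\mathcal E}}
\def\g{\mathfrak g}\def\h{\mathfrak h}\def\m{\mathfrak m}
\def\Lie{\mathfrak L}\def\Cnum{\mathbb C}
\def\ep{\epsilon}\def\p{\partial}\def\dd{\mathsf d}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks

\begin{document}

\title{Temporal hierarchies and the classification of symmetries and conservation laws of generalized negative flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A generalized negative flow $\Rop^n(u_t)=\kappa u_t$ is known to inherit symmetries and conservation laws from the hierarchy generated by $\Rop$. We show that it has further local hierarchies, of unbounded order in $t$-derivatives, and we count them exactly. For a weakly nonlocal hereditary operator $\Rop$ whose covectors are variational derivatives, each eigenspace is a Lie algebra. Suppose $\kappa\neq0$ and the eigenspaces at the roots of $\lambda^n-\kappa$ are semisimple, with total rank $r$. Then the flow has exactly $r$ basic spatial first integrals. On their generic level sets it has exactly $r$ additional hierarchies of symmetries and $r$ of conservation laws. For every $n$, complete lists of local symmetries and conservation laws are obtained in the Korteweg-de Vries, modified Korteweg-de Vries, Sawada-Kotera, Kaup-Kupershmidt and Kupershmidt hierarchies.
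\end{abstract}

\maketitle

\section{Introduction}

Infinite hierarchies of symmetries and conservation laws are the usual evidence that a PDE is integrable \cite{Olv}. For a scalar evolution equation they are typically generated by a hereditary recursion operator $\Rop$. The same operator defines non-evolutionary equations, namely the negative flows of Verosky \cite{Ver} and their generalization
\begin{equation}\label{genflow}
\Rop^n(u_t)=\kappa u_t,\qquad n=1,2,\ldots
\end{equation}
due to Anco, Mohammad, Wolf and Zhu \cite{AMWZ}. These authors proved that \eqref{genflow} admits the symmetries $\Rop^k(u_x)\p_u$. In the bi-Hamiltonian case they also obtained a Hamiltonian formulation, a hierarchy of conserved densities, and spatial first integrals that lower the differential order. The symmetries and densities in those hierarchies involve only $x$-derivatives of $u$.

More is known for particular equations. Adler and Shabat \cite{AS} studied the first Korteweg-de Vries (KdV) flow in potential form, together with an equation related to the Krichever-Novikov equation, and found a second hierarchy of symmetries in the $t$-direction. Rasin and Schiff \cite{RS} obtained such hierarchies for two third-order equations by expanding a generating symmetry about different values of its parameter. Adler \cite{Adl1} gave Lax pairs for first flows in several higher-order hierarchies, and noted two first integrals in the Boussinesq case. The role of negative flows as generating functions, their mutual consistency, and their construction from lattices are treated in \cite{LJ,Adl2,Kol}. We know of no published result that gives the $t$-hierarchies for general $\Rop$ and $n$, or that decides when the known hierarchies are all there are.

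The present paper answers both questions under a semisimplicity condition. We consider $\pi(\Rop)u_t=0$ for any monic polynomial $\pi$. Each eigenspace of $\Rop$ carries a Lie bracket, and we assume that the algebras $\g_i$ at the distinct roots $\kappa_i$ of $\pi$ are semisimple. Let $r$ be the sum of their ranks. The following results are proved in Sec.~\ref{general}. First, all spatial first integrals are determined. Second, the flow has $r$ commuting hierarchies of local symmetries, and $r$ hierarchies of local conservation laws, of unbounded order in $t$-derivatives. We call them \emph{temporal} hierarchies. Third, once the first integrals are fixed at generic constant values, every local symmetry and conserved density is the sum of a part involving only $x,u,u_x,u_{xx},\ldots$ and temporal terms that are at most linear in $t$. No restriction is placed on the order, and the functions need not be polynomial.

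In Sec.~\ref{examples} the condition is verified for the five Hamiltonian hierarchies of \cite{AMWZ}: KdV, modified KdV (mKdV), Sawada-Kotera (SK), Kaup-Kupershmidt (KK) and Kupershmidt (K). For these we also determine the remaining part, so the lists are complete for every $n$. Sec.~\ref{remarks} discusses what is left open.

Several of our tools come from other work. The identity \eqref{pair} is Carpentier's \cite{Car}, and Lemma~\ref{lax} adapts the action of a Lie algebroid on its isotropy algebras \cite{Fer}. Formal diagonalization of a Lax pair at a pole is due to Cherednik \cite{Che} and Drinfeld and Sokolov \cite{DS}. Dressing and non-isospectral flows are classical \cite{OS}. The use of group coordinates and Lie algebra cohomology to compute integrals of motion is due to Feigin and Frenkel \cite{FF}; see also \cite{ABF}.

\section{General results on negative flows}\label{general}

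We use variational calculus on jet space \cite{Olv}, writing $D=D_x$ and $u_k=D^ku$. Functions are complex analytic germs, in finitely many variables, at a fixed generic point. A function of $x,u,u_1,\ldots$ alone is called \emph{spatial}, and $F$ is the field of quotients of spatial functions. The Frechet derivative is written $\delta_\varphi G=G'(\varphi)$, and the Lie derivative of an operator is $\Lie_\varphi\Rop=\delta_\varphi\Rop+[\Rop,\varphi']$. The sign $\equiv$ means equality modulo the image of $D$, and a function in this image is called exact.

Let
\begin{equation}\label{R}
\Rop=E+\sum_{j=1}^{\ell}p_jD^{-1}q_j
\end{equation}
have spatial coefficients, where $E$ is a differential operator of order $m\geq1$, and the $p_j$ and the $q_j$ are two linearly independent sets. We assume that $\Rop$ is hereditary and that the $q_j$ are variational derivatives.

The following facts are from \cite[Sec.~4 and Prop.~0.3]{Car}. There is a factorization $\Rop=AB^{-1}$ with right coprime differential operators $A,B$, so that $1$ is a left combination of $A$ and $B$. The order of $B$ is $\ell$, and the $q_j$ span $\ker B^*$. The pencil $A_\lambda=A-\lambda B$, of order $N=m+\ell$, satisfies
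\begin{equation}\label{pair}
(\delta_{A_\lambda v}A_\lambda)w-(\delta_{A_\lambda w}A_\lambda)v=A_\lambda\,\omega(v,w)
\end{equation}
for arbitrary functions $v,w$, where $\omega$ is a skew bidifferential operator that is affine in $\lambda$.

We will repeatedly use a cancellation principle, which is seen by looking at the highest derivative:

\smallskip\noindent
($*$) A nonzero scalar differential operator, or an operator $D$ plus a matrix, cannot annihilate a nonzero multilinear differential expression in arbitrary functions.
\smallskip

By ($*$), the Jacobi identity for the vector fields $\delta_{A_\lambda v}$ gives
\begin{equation}\label{jacobi}
\omega(v_1,\omega(v_2,v_3))+(\delta_{A_\lambda v_1}\omega)(v_2,v_3)+\text{cyclic}=0 .
\end{equation}
At a point of jet space, the solutions of $A_\lambda\xi=0$ form an $N$-dimensional space $\g(\lambda)$ with coordinates $\xi,D\xi,\ldots,D^{N-1}\xi$. Equations \eqref{pair} and \eqref{jacobi} show that $\omega$ is a Lie bracket on it. We call $\g(\lambda)$ the \emph{kernel algebra}.

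Let $\pi$ be monic of degree $n$, with distinct roots $\kappa_i$ of multiplicities $n_i$. The flow $\pi(\Rop)u_t=0$ is the PDE system
\begin{equation}\label{flow}
\Eq:\qquad u_t=-A_\lambda y\quad\text{for all }\lambda,\qquad y=\frac{y_0+y_1\lambda+\cdots+y_{n-1}\lambda^{n-1}}{\pi(\lambda)},
\end{equation}
for $u$ and potentials $y_j$. Indeed, if $y=\sum_{j\geq0} v_j\lambda^{-j-1}$, then \eqref{flow} says that $Bv_0=u_t$ and $Bv_{j+1}=Av_j$. Thus $Bv_j=\Rop^j(u_t)$, and the $v_j$ obey the linear recurrence defined by $\pi$. The choice $\pi=\lambda^n-\kappa$ gives \eqref{genflow}.

Our standing assumption is that \emph{each $\g_i=\g(\kappa_i)$ is semisimple}. This is the nonvanishing of a single Killing determinant at each root.

\subsection{Lax representation and loop algebra action}

We first obtain a Lax pair from the kernel algebra.

\begin{lem}\label{lax}
For $\lambda$ near $\kappa_i$ there are a spatial function $U$ and a differential operator $Y$, both $\g_i$-valued and analytic in $\lambda$, with the following properties, where $\nabla=D-\ad U$.
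\begin{itemize}
\item[(a)] $\delta_{A_\lambda v}U=\nabla Y(v)$ for arbitrary $v$.
\item[(b)] At each point, $Y$ maps $\g(\lambda)$ bijectively onto $\g_i$.
\end{itemize}
Moreover, property (a) by itself implies
\begin{equation}\label{morphism}
(\delta_{A_\lambda v}Y)w-(\delta_{A_\lambda w}Y)v-[Y(v),Y(w)]=Y(\omega(v,w)).
\end{equation}
\end{lem}

For the proof, recall that the $GL_N$-orbit of a semisimple bracket is open in the variety of Lie brackets \cite{NR}. Hence there is an analytic family of isomorphisms $\iota:\g(\lambda)\to\g_i$. On solutions of $A_\lambda\xi=0$, the function $D\iota(\xi)$ is a linear function of $\iota(\xi)$. This linear map is a derivation of $\g_i$, because $\iota(\omega(\xi,\zeta))=[\iota(\xi),\iota(\zeta)]$. It is therefore $\ad U$ for some $U$.

Now extend $\delta_{A_\lambda v}$ to solutions by $\xi\mapsto-\omega(v,\xi)$. This rule preserves the equation $A_\lambda\xi=0$ by \eqref{pair}, and it is compatible with the bracket by \eqref{jacobi}. So it also acts on $\iota(\xi)$ by an inner derivation $\ad Y(v)$. Since it commutes with $D$, we get (a). For $v$ in the kernel we have $Y(v)=-\iota(v)$, which gives (b).

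Finally, apply $\delta_{A_\lambda v}$ to (a) written for $w$, antisymmetrize, and use \eqref{pair}. The result is that $\nabla$ annihilates the difference of the two sides of \eqref{morphism}, and ($*$) finishes the proof.

Put $\g=\bigoplus\g_i$, realized by matrices, with Killing form $(\cdot,\cdot)$ and rank $r$. We combine the expansions at all roots into one $\g$-valued series by setting $\lambda=\kappa_i+\ep$ in the summand $\g_i$. A series is \emph{regular} if it has no negative powers of $\ep$, and $\res$ denotes the coefficient of $\ep^{-1}$. By (a), the flow has the Lax representation
\begin{equation}\label{zcr}
D_tU-DV+[U,V]=0,\qquad V=-Y(y).
\end{equation}

System \eqref{flow} determines $u_t$ and the $N$-th $x$-derivatives of the polar coefficients of $y$. By (b), their lower $x$-derivatives correspond linearly and invertibly to the polar part $W$ of $Y(y)$. So $x,t,u_k$ and $D_t^kW$, $k\geq0$, are coordinates on $\Eq$. Functions of them are called \emph{local}.

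At a generic point the leading coefficients of $W$ form a regular semisimple element of $\g$. Let $\h$ be its centralizer at the base point, let $e_\alpha$ be the root vectors, and let $\m$ be their span. Write $\h_-=\ep^{-1}\h[\ep^{-1}]$.

\begin{lem}\label{diag}
There is a series $T=e^{s_0}e^{\ep s_1}e^{\ep^2s_2}\cdots$, with local $s_k\in\m$, such that
\begin{equation}
P=T^{-1}UT-T^{-1}DT,\qquad Q=T^{-1}VT-T^{-1}D_tT
\end{equation}
are $\h$-valued. If $-c\in\h_-$ is the polar part of $Q$, then $D_tP=DQ$ and $Dc=0$. The functions $x,t,u_k,s_k$ and the components of $D_t^kc$, $k\geq0$, are coordinates on $\Eq$.
\end{lem}

To see this, work in the summand $\g_i$ and set the $\m$-part of the coefficient of $\ep^{k-n_i}$ in $Q$ to zero. For $k=0$, the element $e^{s_0}$ conjugates the leading coefficient of $W$ to a regular element $c_*\in\h$. For $k\geq1$ the equation is linear in $s_k$ through $[c_*,s_k]$, and so determines $s_k$.

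The equations with $k<n_i$ give an invertible change from $W$ to $c,s_0,\ldots,s_{n_i-1}$. For $k\geq n_i$ the equation also contains $D_ts_{k-n_i}$, linearly and invertibly, while its other terms involve only earlier variables. This gives a triangular change to the stated coordinates.

Equation \eqref{zcr} becomes $D_tP-DQ+[P,Q]=0$. The lowest coefficient of the $\m$-part of $P$ would then commute with $c_*$, so this part vanishes. What remains is $D_tP=DQ$, whose polar part is $Dc=0$. This proves the lemma.

Setting $c$ equal to a constant, with regular leading coefficients, defines the \emph{integrated flow} $\Eq_c$. For $n=r=1$ this is the normalization reached in \cite{AMWZ} by a conformal scaling of $t$. Extend $\Eq_c$ to a system $\Ext$ by nonlocal variables $\theta\in\h[[\ep]]$ with $D\theta=P$ and $D_t\theta=Q+c$. Then $\Psi=Te^\theta$ satisfies
\begin{equation}\label{Psi}
D\Psi=U\Psi,\qquad D_t\Psi=V\Psi+\Psi c .
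\end{equation}
The variables $s_k,\theta_k$ are coordinates on the group of regular loops, so $x,t,u_k,\Psi$ are independent variables on $\Ext$.

Let $a\in\g((\ep))$. By Lemma~\ref{lax}, at each root there is a unique Laurent series $\xi_a$ with
\begin{equation}
A_\lambda\xi_a=0,\qquad Y(\xi_a)=\Psi a\Psi^{-1}.
\end{equation}
Let $y_a(\lambda)$ be the sum of the polar parts of these series, and $\eta_a$ the sum of their residues. The function $A_\lambda y_a$ has no poles and is bounded at infinity, so it equals its value there. Thus
\begin{equation}\label{phi}
\varphi_a:=-A_\lambda y_a=B\eta_a,\qquad A\eta_a=\varphi_{\lambda a}.
\end{equation}
Define a vector field $Z_a$ on $\Ext$, annihilating $x$ and $t$, by
\begin{equation}
Z_au_k=D^k\varphi_a,\qquad Z_a\Psi=\Psi a-Y(y_a)\Psi .
\end{equation}
The last expression equals $Y(\xi_a-y_a)\Psi$ and so is regular. For regular $a$, the field $Z_a$ is simply right translation of $\Psi$. In particular, a function on $\Ext$ is local iff it is annihilated by all $Z_a$ with $a\in\h[[\ep]]$. The coefficients of $a$ are allowed to depend on $t$.

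\begin{lem}\label{loop}
(i) $[Z_a,D]=0$, $[Z_a,Z_{a'}]=Z_{[a,a']}$, and $D_t=\p_t+Z_c$.

(ii) $\varphi_a=0$ iff $a$ is regular. In particular $a\mapsto Z_a$ is injective.

(iii) A subalgebra of $\g[\ep,\ep^{-1}]$ that contains some $\ep^M\g[\ep]$ and is stable under $\ad c$ is the whole algebra.
\end{lem}

The proof of (i) rests on a uniqueness property. Let $\tilde y$ be rational in $\lambda$, zero at infinity, with poles only at the $\kappa_i$. If $A_\lambda\tilde y$ and $Y(\tilde y)$ are regular, then $\tilde y=0$. Indeed, a leading polar coefficient of $\tilde y$ would lie in $\g(\kappa_i)$ and be annihilated by $Y$, contrary to (b).

Commutation with $D$ follows from (a). Put $\tilde y=Z_ay_{a'}-Z_{a'}y_a-\omega(y_a,y_{a'})$, which vanishes at infinity because $\omega$ is affine in $\lambda$. Equations \eqref{pair} and \eqref{morphism} give
\[
[Z_a,Z_{a'}]u=-A_\lambda\tilde y,\qquad [Z_a,Z_{a'}]\Psi=\Psi[a,a']-Y(\tilde y)\Psi .
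\]
Both left sides are regular, so uniqueness gives $\tilde y=y_{[a,a']}$. Next, $Y(y)=-V$ has the same polar part as $\Psi c\Psi^{-1}$. Hence $y=y_c$, and \eqref{Psi} reads $D_t=\p_t+Z_c$.

For (ii), note that $Z_{a'}\varphi_a=\varphi_{[a',a]}$ when $a'$ is regular. Suppose $\varphi_a=0$ and $a$ has a pole. Bracketing with a suitable $a'$, we may assume that $a$ lies in one summand $\g_i((\ep))$ and has a simple pole. Then $\eta_a\neq0$ is annihilated by $A_{\kappa_i}$ and by $B$, which contradicts coprimality.

For (iii), every $\alpha(c)$ has a pole. By descending induction on $k$ the subalgebra contains all $\ep^ke_\alpha$, and these generate. This proves the lemma.

\subsection{First integrals of negative flows}

The next lemma underlies all of the completeness statements.

\begin{lem}\label{constants}
(i) A meromorphic function $I$ on $\Ext$ with $DI=0$ depends only on $t$.

(ii) If $DG$ is independent of $\Psi$, then so is $G$.

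(iii) A vector field that commutes with $D$ and annihilates $x,t,u$ is $Z_a$ for a regular $a=a(t)$.
\end{lem}

The proof of (i) has two steps. The first is to show that $A_\lambda^*\gamma=0$ has no nonzero solution polynomial in $\lambda$, over any differential extension of $F$.

Let $\mathcal M_d$ be the $F[D]$-module with generators $\gamma_0,\ldots,\gamma_d$ and relations $A_\lambda^*\sum\gamma_j\lambda^j=0$, and put $\mathcal M_{-1}=0$. If a solution exists, there is a least $d$ with $\mathcal M_d\neq0$. The quotient of $\mathcal M_d$ by $\gamma_d$ is $\mathcal M_{d-1}=0$. So $\mathcal M_d$ is generated by $\gamma_d$, which satisfies $B^*\gamma_d=0$. Since $B^*$ has a full set of solutions in $F$, the module $\mathcal M_d$ is a sum of copies of $F$. Hence there is a nonzero solution in $F[\lambda]$.

Divide this solution by a power of $\lambda-\kappa_1$ and put $\lambda=\kappa_1$. We get $0\neq\gamma\in F$ with $\gamma A_{\kappa_1}=DC$, where $C$ is an operator of order $N-1$. On the kernel, $C(\xi)=(\mu,Y(\xi))$ for a nonzero $\mu\in\g_1\otimes F$ with $\nabla\mu=0$. Applying $\delta_{A_{\kappa_1}v}$ to this last equation and using (a) and ($*$), we find
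\[
\delta_{A_{\kappa_1}v}\,\mu=[Y(v),\mu].
\]
Taking $v$ in the kernel shows that $\mu$ is central, which is impossible.

For the second step, let $DI=0$. Define a polar $\g$-valued series $\mu$ by $Z_aI=\res(\mu,\Psi a\Psi^{-1})$ for all regular $a$. Since $DZ_aI=0$, the series $\nabla\mu$ is regular. Let $v(x)$ be arbitrary, and let $\delta_v$ act with $\Psi$ held fixed. Then
\[
0=\delta_vDI=D(\delta_vI)+\res(\mu,U'(v)).
\]
Hence the residues of $U'^*(\mu)$ at the roots add up to zero. So the sum $\gamma(\lambda)$ of the polar parts of $U'^*(\mu)$ is $O(\lambda^{-2})$ at infinity. The adjoint of (a) is $A_\lambda^*U'^*=-Y^*\nabla$, which shows that $A_\lambda^*\gamma$ has no poles. It vanishes at infinity, so it is zero. After clearing denominators, the first step gives $\gamma=0$.

If $\mu\neq0$, its leading coefficient $\mu_*$ in some $\g_i$ therefore satisfies $\nabla\mu_*=0$ and $U'^*(\mu_*)=0$ at $\lambda=\kappa_i$. Then $(\mu_*,U'(v))=D(Cv)$ for some operator $C$. Replacing $v$ by $A_{\kappa_i}v$ gives $(\mu_*,Y(v))=CA_{\kappa_i}v$, and (b) forces $\mu_*=0$. Thus $I$ is independent of $\Psi$, and (i) follows.

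In (ii), $Z_aG$ is a function of $t$ for each $a\in\g[\ep]$. Hence $Z_{[a,a']}G=0$, and commutators span $\g[\ep]$. In (iii), a field $Z$ of this kind satisfies $D(\Psi^{-1}Z\Psi)=0$, so (i) applies. This proves the lemma.

\begin{thm}\label{integrals}
The local spatial first integrals of the flow \eqref{flow}, that is, the local functions $I$ with $DI=0$, are exactly the functions of $t,c,D_tc,D_t^2c,\ldots$. The series $c$ has $\sum n_i\operatorname{rank}\g_i$ independent components, which is $r$ when the roots are simple.
\end{thm}

Indeed, the equation $D\Psi=U\Psi$ does not involve $c$. So Lemma~\ref{constants} applies for each fixed value of the coordinates $D_t^kc$.

\subsection{Symmetries of negative flows}

A local symmetry of $\Eq_c$ is a vector field $X$ on $\Eq_c$ that annihilates $x,t$ and commutes with $D,D_t$. We refer to it by its characteristic $\varphi=Xu$.

\begin{thm}\label{symms}
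(i) The functions $\varphi_b$, $b\in\h_-$, are mutually commuting local symmetries of $\Eq_c$. If $b$ has a pole of order $k$, then $\varphi_b$ depends on $s_{k-1}$ and on no later $s_j$. They therefore form $r$ independent hierarchies of unbounded order in $t$-derivatives.

(ii) Every local symmetry of $\Eq_c$ has the form
\begin{equation}\label{allsymms}
\varphi=\chi+\varphi_b+t\,\varphi_{f\p_\ep c},
\end{equation}
where $b\in\h_-$, $\chi$ is spatial, and $f$ is a regular scalar series on each simple ideal of $\g$. Moreover $[\Lie_\chi\Rop,\Rop]=0$, and $f=0$ iff $\Lie_\chi\Rop=0$.

(iii) Let $\chi$ be spatial with $\Lie_\chi\Rop=f_1\Rop+f_0$ for constants $f_1,f_0$. Then \eqref{allsymms} is a local symmetry, with $f=f_1\lambda+f_0$.
\end{thm}

For \eqref{genflow} with $\kappa\neq0$, the symmetry in (i) contains $t$-derivatives of the potentials of order exactly $k-1$. The symmetries of \cite{AMWZ} belong to the case $f=0$ of (iii).

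Part (i) follows from Lemma~\ref{loop}. The fields $Z_b$ with constant $b\in\h((\ep))$ commute with $D$, with $D_t$ and with each other. In particular they preserve local functions. Also $Z_a\varphi_b=\varphi_{[a,b]}$ vanishes for $a\in\ep^k\g[[\ep]]$, but not for a suitable $a=\ep^{k-1}e_\alpha$.

The proof of (ii) is in four steps.

\emph{Step 1: $X$ lifts to $\Ext$.} Extend $X$ provisionally by $X\theta=0$. With $\Sigma=\Psi^{-1}(XU)\Psi$, we have
\[
D(\Psi^{-1}X\Psi)=\Sigma-XP .
\]
So on $\Ext$ each root component $\Sigma_\alpha$ is exact, and $\Sigma_\h\equiv XP$. Choose $M$ so that $\varphi$ is annihilated by $Z_a$ for all $a\in\ep^M\g[[\ep]]$. For $a=\ep^Me_\alpha$ we get $Z_a\Sigma=[\Sigma,a]$, and hence $Z_a\Sigma_\alpha=\ep^M\alpha(\Sigma_\h)$. The left side is exact for every $\alpha$, so $XP$ is exact.

Redefine $X\theta$ to be a primitive of $XP$. Then $[X,D]=0$ on $\Ext$. By Lemma~\ref{constants}, $[X,D_t]\theta$ depends only on $t$. It is removed by adding a function of $t$ to the primitive.

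\emph{Step 2: $X$ induces a derivation of the loop algebra.} Consider those $a\in\g[\ep,\ep^{-1}]$ for which $[X,Z_a]=Z_{\dd a}$ for some $t$-dependent $\dd a\in\g((\ep))$. They form a subalgebra, which contains $\ep^M\g[\ep]$ by Lemma~\ref{constants}(iii). It is stable under $\ad c$ because
\[
[X,Z_{[c,a]}]=[X,[D_t,Z_a]]=[D_t,Z_{\dd a}]=Z_{\p_t\dd a+[c,\dd a]} .
\]
By Lemma~\ref{loop}, $\dd$ is thus defined on all of $\g[\ep,\ep^{-1}]$ and is a derivation.

Such derivations have a known form \cite{BM}, which we recall. By Whitehead's lemma, $\dd-\ad\beta$ vanishes on $\g$ for some $\beta\in\g((\ep))$. It then commutes with $\ad\g$. By Schur's lemma it acts on each simple ideal only through the scalar factor, and the Leibniz rule gives
\[
\dd=\ad\beta+f\p_\ep .
\]
For $a\in\h[\ep]$ the field $[X,Z_a]$ annihilates local functions, so $\dd a\in\h[[\ep]]$. Taking $a\in\h$ shows that $\beta\in\h((\ep))$. Taking $a\in\ep\h$ then shows that $f$ is regular.

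\emph{Step 3: the form of $\varphi$.} The field $X_0=X-Z_\beta$ satisfies
\begin{equation}\label{X0}
[X_0,Z_a]=Z_{f\p_\ep a}.
\end{equation}
This holds for all $a\in\g((\ep))$, since on any given function both sides vanish when $a$ is divisible by a high power of $\ep$. Apply \eqref{X0} to $u$ with $a$ regular. It shows that $\chi=X_0u$ is independent of $\Psi$.

The equation $[D_t,X]=0$ now reads $\p_tX_0+Z_{\p_t\beta-f\p_\ep c}=0$. By \eqref{X0}, $\p_tX_0$ commutes with $Z_a$ for $a\in\g$. So $\p_t\beta-f\p_\ep c$ commutes with $\g$ and must vanish. Therefore $X_0$, $\chi$ and $f$ are independent of $t$, and \eqref{allsymms} follows.

\emph{Step 4: the condition on $\chi$.} Put $S=\Lie_\chi\Rop$, $\tilde A=\delta_\chi A-\chi'A$ and $\tilde B=\delta_\chi B-\chi'B$. Then
\begin{equation}\label{SB}
SB=\tilde A-\Rop\tilde B .
\end{equation}
Apply \eqref{X0} to $u$, once for $a$ and once for $\lambda a$, and use \eqref{phi}. With $\zeta_a=\eta_{f\p_\ep a}-X_0\eta_a$, this gives
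\[
\tilde B\eta_a=B\zeta_a,\qquad \tilde A\eta_a=A\zeta_a+\varphi_{fa}.
\]

Regard families of functions indexed by constant $a\in\g((\ep))$ as a left $F[D]$-module. Tensor it with the skew field $F(D)$ of rational operators. The family $\Phi=(\varphi_a)$ remains nonzero there. Indeed, the $\varphi_a$ span an infinite-dimensional space by Lemma~\ref{loop}(ii), so by Lemma~\ref{constants}(i) no nonzero differential operator annihilates them all.

The substitutions $a\mapsto\lambda a$ and $a\mapsto fa$ define commuting $F(D)$-linear maps $\hat\lambda$ and $\hat f$. The relations above say that $\Rop\Phi=\hat\lambda\Phi$ and $S\Phi=\hat f\Phi$. Hence $[S,\Rop]\Phi=0$, and so $[S,\Rop]=0$. Also $S=0$ iff $\varphi_{fa}=0$ for all $a$, that is, iff $f=0$. This proves (ii).

To prove (iii), note from \eqref{SB} that $\Rop\tilde B$ is a differential operator. By coprimality, so is $B^{-1}\tilde B$. With $C=B^{-1}\tilde B+f_1$ and $\Delta=\delta_\chi+f\p_\lambda$, equation \eqref{SB} gives
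\begin{equation}\label{Delta}
\Delta A_\lambda=\chi'A_\lambda+A_\lambda C .
\end{equation}
So the rule $\Delta\xi=-C\xi$ preserves $A_\lambda\xi=0$, and it acts on $Y(\xi)$ by some $K\in\operatorname{End}\g_i$. Commutation with $D$ gives $\ad(\Delta U)=DK-[\ad U,K]$. Projecting invariantly onto $\ad\g_i$, we obtain a regular spatial series $\Gamma$ with $\Delta U=\nabla\Gamma$. Applying $\Delta$ to (a), and using \eqref{Delta} and ($*$), we get
\begin{equation}\label{DeltaY}
(\Delta Y)v=[\Gamma,Y(v)]+\delta_{A_\lambda v}\Gamma+Y(Cv).
\end{equation}

Define $X_0$ by $X_0u_k=D^k\chi$ and $X_0\Psi=\Gamma\Psi-f\p_\ep\Psi$. It commutes with $D$. Extend $\Delta$ to $\Ext$ as $X_0+f\p_\lambda$, so that $\Delta\Psi=\Gamma\Psi$. Applying $\Delta$ to the equations that define $\xi_a$ gives $(\Delta+C)\xi_a=\xi_{f\p_\ep a}$. Since $f$ is affine in $\lambda$, the operator $f\p_\lambda$ commutes with taking polar parts. Hence $(\Delta+C)y_a=y_{f\p_\ep a}$. By \eqref{Delta} and \eqref{DeltaY},
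\[
[\Delta,Z_a]u=-A_\lambda y_{f\p_\ep a},\qquad
[\Delta,Z_a]\Psi=\Psi f\p_\ep a-Y(y_{f\p_\ep a})\Psi ,
\]
which is \eqref{X0}. It follows that $X_0+tZ_{f\p_\ep c}$ commutes with $D_t$ and preserves local functions. The theorem is proved.

\subsection{Conservation laws of negative flows}

A conserved density of $\Eq_c$ is a local function $\sigma$ such that $D_t\sigma$ has a local primitive. Two densities are equivalent if their difference has a local primitive. For $b\in\h_-$ put
\begin{equation}
H_b=\res(b,P).
\end{equation}
Let $\mathcal V$ be the space of spatial functions $\sigma_0$ such that $Z_a\sigma_0$ is exact on $\Ext$ for all $a$.

\begin{thm}\label{conslaws}
(i) Each $H_b$ is a conserved density, with $D_tH_b=D\res(b,Q)$. If $b\neq0$, it is not equivalent to a function of $t,x,u,u_1,\ldots$ alone. The $H_b$ therefore form $r$ independent hierarchies, distinct from the one inherited from the evolution equations.

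(ii) Every conserved density of $\Eq_c$ is equivalent to
\begin{equation}\label{alldens}
\sigma_0+H_b+tH_{b'},\qquad \sigma_0\in\mathcal V,\quad b,b'\in\h_- .
\end{equation}
For each $\sigma_0\in\mathcal V$ there is exactly one $b'$ for which \eqref{alldens} is conserved.
\end{thm}

Conservation in (i) is Lemma~\ref{diag}. Suppose $H_b-DG$ is independent of $\Psi$ for a local $G$. By Lemma~\ref{constants}(ii), so is $\res(b,\theta)-G$, and this forces $b=0$. The same argument applies when $b$ depends on $t$.

For (ii), let $\sigma$ be conserved. The elements $a\in\g[\ep,\ep^{-1}]$ with $Z_a\sigma\equiv0$ on $\Ext$ form a subalgebra containing some $\ep^M\g[\ep]$. It is stable under $\ad c$, because $Z_{[c,a]}\sigma=D_tZ_a\sigma-Z_aD_t\sigma$. By Lemma~\ref{loop}(iii) we can therefore write $Z_a\sigma=D\tau_a$ for all $a$, with $\tau_a$ linear in $a$ and zero on $\ep^M\g[\ep]$. Then
\begin{equation}\label{cocycle}
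\Omega(a,a')=Z_a\tau_{a'}-Z_{a'}\tau_a-\tau_{[a,a']}
\end{equation}
depends only on $t$, and it is a 2-cocycle.

We use the theorem \cite{Kas} that every scalar 2-cocycle on $\g[\ep,\ep^{-1}]$ is cohomologous to a unique sum
\begin{equation}\label{KM}
\sum_j k_j\res(\p_\ep a,a')_j
\end{equation}
over the simple ideals of $\g$. Add to $\tau_a$ a linear function of $a$, depending on $t$, so that $\Omega$ equals \eqref{KM}. Both cocycles vanish on $\g\times\ep^M\g[\ep]$ once $M$ is large enough. Hence the new $\tau_a$ still vanishes on $\ep^M\g[\ep]$.

Now $\Omega=0$ on $\g[\ep]$. So $a\mapsto\tau_a$ is a closed 1-form in the finitely many variables $\Psi\bmod\ep^M$. By the Poincar\'e lemma, $\tau_a=Z_aG$ for all $a\in\g[\ep]$ and some function $G$. Thus $\sigma_0=\sigma-DG$ is independent of $\Psi$. For $a\in\h[\ep]$ we have $DZ_aG=0$, so $G$ is a local function plus $\res(b(t),\theta)$. Consequently $\sigma$ is equivalent to $\sigma_0+H_{b(t)}$.

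Both $Z_a\sigma_0$ and $D_t\sigma_0$ are exact on $\Ext$, and hence so is $\p_t\sigma_0$. By Lemma~\ref{constants}(ii), its primitive is independent of $\Psi$. Integrating in $t$, we may take $\sigma_0$ independent of $t$, so that $\sigma_0\in\mathcal V$. Conservation now says that $D_t\sigma_0+H_{\p_tb}$ has a local primitive. Applying $\p_t$ and using (i) gives $\p_t^2b=0$.

Conversely, let $\sigma_0\in\mathcal V$. Then $D_t\sigma_0=Z_c\sigma_0=DG$ for a $t$-independent $G$. As before, $G$ is a local function minus $\res(b',\theta)$. So $\sigma_0+tH_{b'}$ is conserved, and $b'$ is unique by (i). The theorem is proved.

\section{Examples of generalized $-n$ flows}\label{examples}

We use the normalizations of \cite{AMWZ}, where $\Rop=\Hop\Jop$. These five operators are hereditary and their $q_j$ are variational derivatives \cite{FO,Wan}. Table~\ref{data} gives their data, with $\nu$ the scaling weight of $u$. The last two columns will be established below.

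\begin{table}[ht]
\begin{tabular}{|l|c|l|c|c|}\hline
 & $(m,\nu)$ & $q_j$ & $\g(\lambda)$, $\lambda\neq0$ & $r$ for \eqref{genflow}, $\kappa\neq0$\\\hline
KdV & $(2,2)$ & $1$ & $\mathfrak{sl}_2$ & $n$\\\hline
mKdV & $(2,1)$ & $u$ & $\mathfrak{sl}_2$ & $n$\\\hline
SK & $(6,2)$ & $1,\ u_2+\frac12u^2$ & $\mathfrak{sl}_3$ & $2n$\\\hline
KK & $(6,2)$ & $1,\ u_2+2u^2$ & $\mathfrak{sl}_3$ & $2n$\\\hline
K & $(6,1)$ & $u,\ u_4+5(u_1-u^2)u_2-5uu_1^2+u^5$ & $\mathfrak{sl}_3$ & $2n$\\\hline
\end{tabular}
\smallskip
\caption{Kernel algebras and numbers of temporal hierarchies}\label{data}
\end{table}

Put $h=Bv$. Then $h_j=D^{-1}(q_jh)$ and $w=\Jop h$ are differential expressions in $v$, and $A_\lambda v=\Hop w-\lambda h$. (For KdV, $w$ will not be needed in this sense.) The kernel algebra can be identified without computing $\omega$.

\begin{lem}\label{identify}
Let $\mathfrak s$ be a simple Lie algebra of dimension $N$. Suppose (a) holds for some $\mathfrak s$-valued $Y$ and for $U=\Lambda+ue$, with $\Lambda,e\in\mathfrak s$ independent of $x$ and $u$. If the elements $(\ad\Lambda)^ke$, $k\geq0$, generate $\mathfrak s$, then (b) holds and $\g(\lambda)\cong\mathfrak s$.
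\end{lem}

Indeed, (a) reads $(A_\lambda v)e=\nabla Y(v)$. So $Y$ has order $N-1$, and the $F$-span of its coefficients contains $e$ and is stable under $\nabla$. By \eqref{morphism}, $-Y$ is a homomorphism from the kernel algebra onto this span, which is therefore a subalgebra. If it contains a constant $g$, it contains $[\Lambda,g]=-\nabla g-u[e,g]$. Hence it is all of $\mathfrak s\otimes F$, and the dimensions agree.

The Lax operators below are the classical ones; see \cite{GKS,Adl1} for their relation to $\Rop$.

\subsection{KdV flows}

Here $\Rop=D^2+\frac23u+\frac13u_xD^{-1}$ and $B=D$. Property (a) holds with
\[
U=\begin{pmatrix}0&1\\ \frac14\lambda-\frac16u&0\end{pmatrix},\qquad
Y(v)=\frac13\begin{pmatrix}-\frac12v_x&v\\ (\frac14\lambda-\frac16u)v-\frac12v_{xx}&\frac12v_x\end{pmatrix}.
\]
Lemma~\ref{identify} applies for every $\lambda$, including $\lambda=0$.

As an illustration, take $n=1$ and $y=v/(\lambda-\kappa)$. The integrated flow is
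\[
u_t=v_x,\qquad v_x^2-2vv_{xx}+(\kappa-\tfrac23u)v^2=c_0\neq0 .
\]
The series $\xi_{\ep c}=v+\ep\xi_1+\cdots$ satisfies
\[
\xi_x^2-2\xi\xi_{xx}+(\lambda-\tfrac23u)\xi^2=c_0,\qquad 3\ep\,\xi_t=v_x\xi-v\xi_x .
\]
The terms of order $\ep$ give
\[
\varphi_c=u_t,\qquad \varphi_{c/\ep}=D\xi_1=-\frac3{c_0}D\big(vv_{tx}-v_tv_x+\tfrac16v^3\big).
\]
This is the case for which a temporal hierarchy of symmetries was already known \cite{AS,RS}.

\subsection{mKdV flows}

Here $\Hop=D$ and $\Jop=D+uD^{-1}u$. Let $e_1,e_2,e_3$ be a basis of $\mathfrak{sl}_2$ with $[e_1,e_2]=e_3$ and cyclic permutations, and let $\lambda=-z^2$. For
\[
U=ze_1+ue_3,\qquad Y=zh_1e_1-zhe_2+we_3 ,
\]
we find $\nabla Y=(w_x-\lambda h)e_3$. Lemma~\ref{identify} applies when $\lambda\neq0$.

\subsection{Sawada-Kotera, Kaup-Kupershmidt and Kupershmidt flows}

Consider the equation $\psi_{xxx}+u\psi_x+\tilde u\psi=0$. By direct substitution, the variation $\delta\psi=g_2\psi_{xx}+g_1\psi_x+g_0\psi$ is compatible with it when
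\begin{equation}\label{third}
\begin{aligned}
g_0&=-g_{1x}-\tfrac13g_{2xx}+\tfrac23ug_2,\\
\delta u&=(2D^3+2uD+u_x)g_1+(D^4+uD^2+(3\tilde u-u_x)D+2\tilde u_x-u_{xx})g_2,\\
\delta\tilde u&=(3\tilde uD+\tilde u_x)g_1+(3\tilde uD^2+3\tilde u_xD+\tilde u_{xx})g_2-(D^3+uD)g_0 .
\end{aligned}
\end{equation}
Put $\lambda=-27z^2\neq0$.

For SK, $\Hop=D^3+4uD+2u_x$ and $\Jop=D^{-1}(D^2+u)D(D^2+u)D^{-1}$. Equations \eqref{third} hold with $\tilde u=-z$ and
\[
g_0=\frac{(D^2+u)h_1}{3z},\quad g_2=\frac{h_1-g_{0x}}{2z},\quad g_1=-\frac{w}{9z^2}-g_{2x},\quad \delta u=-\frac{A_\lambda v}{18z^2}.
\]

For KK, $\Hop=D^3+uD+\frac12u_x$ and $\Jop=D^3+5uD+\frac52u_x+q_2D^{-1}+D^{-1}q_2$. Equations \eqref{third} hold with $\tilde u=\frac12u_x-z$ and
\[
g_2=h_1,\qquad g_1=-\frac{w}{18z}-\frac12h,\qquad \delta u=-\frac{A_\lambda v}{9z}.
\]

For K we use the Miura map $u\mapsto2u_x-u^2$ to KK \cite{FG}. Under it,
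\[
\Hop_{\rm KK}=(D-u)D(D+u),\qquad \Rop_{\rm K}=D(D+u)\Jop_{\rm KK}(D-u).
\]
Substitute $2(D-u)h$ for $h$ in the KK formulas. The two KK potentials become $2(h-h_1)$ and $2(q_2^{\rm KK}h-2h_2)$, which are differential expressions in $v$. We obtain a variation with $g_2=2(h-h_1)$ and $\delta u=-A_\lambda v/(9z)$.

Now pass to the vectors
\[
(\psi,\psi_x,\psi_{xx}),\qquad(\psi,\psi_x,\psi_{xx}+\tfrac12u\psi),\qquad(\psi,(D+u)\psi,D(D+u)\psi)
\]
for SK, KK and K respectively. In terms of matrix units, $U=\Lambda+ue$ with $\Lambda=E_{12}+E_{23}+zE_{31}$ and
\[
e=-E_{32},\qquad e=-\tfrac12(E_{21}+E_{32}),\qquad e=E_{33}-E_{11}.
\]
The matrix of the variation, multiplied by a constant, is an operator $Y$ satisfying (a). It is traceless by ($*$), and its entry $Y_{13}$ is a multiple of $g_2$.

The eigenvalues of $\Lambda$ are the cube roots $\mu$ of $z$, with right and left eigenvectors $(1,\mu,\mu^2)$ and $(\mu^2,\mu,1)$. The six nonzero eigenvalues of $\ad\Lambda$ are distinct. The entries of $e$ between eigenvectors with $\mu\neq\mu'$ are proportional to $\mu$, to $\mu+\mu'$ and to $\mu^2-\mu'^2$ in the three cases, so none vanishes. Hence the span of the $(\ad\Lambda)^ke$ contains every root vector, and Lemma~\ref{identify} applies.

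In particular, for $n=1$ the quadratic and cubic traces of $W$ are independent first integrals. They reduce the eighth-order flows of \cite{AMWZ} to sixth order in $x$, one order below the reduction given there. By Theorem~\ref{integrals} there is no further first integral.

\subsection{Complete lists}

The \emph{positive hierarchy} is the span of the flows $\Rop^k(p_j)$, $k\geq0$. Its members satisfy $\Lie_\chi\Rop=0$, and they exhaust the polynomial $x,t$-independent symmetries of the root evolution equation \cite{SW}. The space generated from $1$ and the $q_j$ by $\Rop^*$ consists of variational derivatives of polynomial conserved densities of that equation \cite{Olv,FO}. We call these the \emph{standard densities}.

\begin{thm}\label{lists}
Let $\Rop$ be one of the five operators, and let $\pi(0)\neq0$. For KdV, $\pi$ may be arbitrary. Then, for each integrated flow $\Eq_c$, the following hold.

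(i) The local symmetries are spanned by the positive hierarchy, the $\varphi_b$ with $b\in\h_-$, and
\[
xu_x+\nu u+mt\,\varphi_{\lambda\p_\ep c},
\]
together with $1+\frac23t\,\varphi_{\p_\ep c}$ in the KdV case.

(ii) Up to equivalence, the conserved densities are spanned by the standard densities, the $H_b$ with $b\in\h_-$, and one further density $xu^{2/\nu}+tH_{b'}$.
\end{thm}

Give $u,D,x$ the weights $\nu,1,-1$. Then $\Rop=D^m+\varrho D^{m-2}+\cdots$ is homogeneous with polynomial coefficients, and $\varrho$ is a nonzero multiple of $u^{2/\nu}$ modulo an exact term. We have $\Lie_{xu_x+\nu u}\Rop=m\Rop$, and for KdV also $\Lie_1\Rop=\frac23$. So the functions in (i) are symmetries, by Theorem~\ref{symms}. To prove that there are no others, we must find all spatial $\chi$ for which $S=\Lie_\chi\Rop$ commutes with $\Rop$.

We use two standard facts about pseudo-differential operators \cite{Dic}. An operator commuting with $\Rop$ is a series $S=\sum_{k\leq K}\alpha_k\Rop^{k/m}$ with constant coefficients. The coefficient $\Res$ of $D^{-1}$ in a commutator is exact. Hence
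\begin{equation}\label{residues}
\sum_k\alpha_k\Res\Rop^{(k+j-m)/m}\equiv\Res\big(\Rop^{j/m-1}\delta_\chi\Rop\big).
\end{equation}
The right side is $0$ for $j\leq0$ and is $\delta_\chi\varrho$ for $j=1$. Also $\Res\Rop^{l/m}$ is constant for $l\leq0$, while $\Res\Rop^{1/m}=\varrho/m$ is not exact. If $K>m$, the choice $j=m+1-K$ gives $\alpha_K=0$. After subtracting a multiple of $xu_x+\nu u$, we may therefore assume $K<m$. The case $j=1$ then gives $\delta_\chi\varrho\equiv0$.

For $j\geq0$, the coefficient of $D^{j+m-1}$ in $S=\delta_\chi\Rop+[\Rop,\chi']$ expresses $mD(\chi_{u_j})$ polynomially through the jets of $u$ and the derivatives of $\chi_{u_i}$, $i>j$. By descending induction, $\chi$ is a polynomial in $x,u,u_1,\ldots$ plus a function of $x$. The coefficient of $D^{m-2}$ shows that this function is a polynomial too. So we may take $\chi$ homogeneous, of weight $\nu+d$. Then $S$ is a multiple of $\Rop^{1+d/m}$, and $S=0$ if $d\geq0$. If $\chi$ has order $j\geq0$, its top coefficient $\chi_{u_j}$ has weight $d-j$. This coefficient is constant, except that it may be a multiple of $x$ when $j=0$ and $d=-1$.

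Suppose $d<0$. The exceptional possibility violates $\delta_\chi\varrho\equiv0$, so $\chi$ depends only on $x$. For $\nu=1$ the same condition gives $\chi=0$. For $\nu=2$ the leading coefficient of $S$ is a multiple of $\chi$, so $\chi$ is constant. This occurs for KdV. It does not occur for SK or KK, where
\[
\Lie_1\Rop=6D^4+18uD^2+\cdots,\qquad \Rop^{2/3}=D^4+4uD^2+\cdots .
\]

Suppose $d\geq0$. Then a nonzero $\chi$ has order exactly $d$. The partial derivative $\p\chi/\p x$, and the commutator of $\chi$ with the root flow, also preserve $\Rop$. Their orders are too small for their weights, so both vanish. Thus $\chi$ is in the positive hierarchy.

Subtracting the corresponding listed symmetries from \eqref{allsymms} leaves $\chi=0$. Then $f=0$, and only $\varphi_b$ remains. This proves (i).

For (ii), Theorem~\ref{conslaws} leaves only $\mathcal V$ to be determined. We have $q_j\varphi_a=q_jB\eta_a\equiv0$. For mKdV and K also $\varphi_a=A\eta_{a/\lambda}\equiv0$, since $\Hop=D$. If $\gamma\varphi_a\equiv0$ for all $a$, then $(\Rop^*\gamma)\varphi_a\equiv\gamma\varphi_{\lambda a}\equiv0$. So the standard densities lie in $\mathcal V$, and for them $b'=0$, because these primitives are local when $a=c$.

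Next, $Z_a(xu^{2/\nu})$ is, modulo exact terms, a multiple of $h_1$ evaluated at $v=\eta_a$. The formulas for $Y$ show in each case that, on the kernel, $h_1$ equals a $\lambda$-dependent multiple of $(\p_\lambda U,Y(\xi))$ plus an exact term. (For K, use $\lambda h=Dw$.) Since
\[
(\p_\lambda U,\Psi a\Psi^{-1})=D(\Psi^{-1}\p_\ep\Psi,a),
\]
we conclude that $xu^{2/\nu}\in\mathcal V$. It is not equivalent to a standard density, since its variational derivative contains $x$.

It remains to show that the standard densities have codimension at most one in $\mathcal V$, modulo exact functions. For $\sigma_0\in\mathcal V$, choose the primitives $\tau_a$ independent of $t$ and zero on $\g[\ep]$. The adjustment that turns \eqref{cocycle} into \eqref{KM} preserves these properties, because both cocycles vanish on $\g[\ep]$. The coefficient $k_1$ belonging to $\g_1$ is a linear function of $\sigma_0$. We show that $\sigma_0$ is standard if $k_1=0$.

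In that case $Z_{a'}\tau_a=\tau_{[a',a]}$ for $a'\in\g[\ep]$ and $a\in\g_1[\ep,\ep^{-1}]$. Hence $\tau_a=\res(\Gamma,\Psi a\Psi^{-1})$ for a regular series $\Gamma$ that is independent of $\Psi$. This means that $\sigma_0'(B\xi)=D(\Gamma,Y(\xi))$ on the kernel of $A_\lambda$, so
\[
\sigma_0'B-D\circ(\Gamma,Y(\cdot))=CA_\lambda
\]
for an operator $C$ with coefficients in $F[[\ep]]$. Apply the adjoint identity to $1$, and write $C^*1=\sum_{k\geq0}\gamma_k\ep^k$. This gives
\[
A_{\kappa_1}^*\gamma_k=B^*\gamma_{k-1}\quad(k\geq0),\qquad\gamma_{-1}=\delta\sigma_0/\delta u .
\]

Each $p_j$ equals $A_{\kappa_1}v$ for some $v\in F$ with $Bv=0$. Therefore $p_j\gamma_k\equiv0$. It follows that $\gamma_{k-1}=(\Rop^*-\kappa_1)\gamma_k$, modulo the span of the $q_j$. The coefficients $E,p_j,q_j$ all have order less than $m$. So if $\gamma_k$ has order $l\geq0$, then $\gamma_{k-1}$ has order $l+m$. Consequently some $\gamma_k$ depends only on $x$. Since $u_x$ is in the span of the $p_j$, we have $u_x\gamma_k\equiv0$, and $\gamma_k$ is constant. Thus $\gamma_{-1}$ is generated from $1$ and the $q_j$ by $\Rop^*$. The theorem is proved.

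\section{Concluding remarks}\label{remarks}

The kernel algebras of the recursion operator determine how much a negative flow possesses beyond what it inherits. Their total rank is the number of temporal hierarchies of symmetries and of conservation laws. For simple roots it is also the number of basic spatial first integrals. In the five Hamiltonian hierarchies of \cite{AMWZ}, the only other objects are those of the positive hierarchy and the few with explicit dependence on $x$ or $t$ listed in Theorem~\ref{lists}.

Some cases lie outside these results. The Burgers hierarchy has a two-dimensional kernel algebra, which cannot be semisimple. Its first flow is linearized in \cite{AMWZ}. The root $\lambda=0$ is covered only for KdV. We have also assumed that the leading coefficients of $W$ are regular semisimple, which excludes special values of the first integrals.

Two questions seem natural. The first is to find the count when the kernel algebra or $W$ degenerates. The second is whether the method extends to matrix recursion operators, and to rational ones that are not weakly nonlocal. For this one would need a replacement for the first step in the proof of Lemma~\ref{constants}.

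\end{document}
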